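\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,round]{natbib}
\setlist{topsep=3pt,itemsep=1pt}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\br}{\operatorname{br}}

\title{\Large\bf Topological Connectedness and the Comparisons that Force Completeness and Transitivity: Exact Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Khan and Uyan{\i}k show that on a space with $k$ components, a continuous relation satisfying a weak form of transitivity is complete once it makes $k(k+1)/2$ suitably placed comparisons, and is also transitive if $k\le2$. This paper replaces their sufficient condition by necessary and sufficient ones. For transitive relations we determine, on every topological space and for every consistent set of comparisons, whether completeness follows and, if not, how many alternatives can remain pairwise incomparable. For semi-transitive relations with transitive indifference we settle the same questions, and that of transitivity, whenever the comparisons are finite in number or the components are open. Without such a restriction, we prove that the answer is not determined by which components are compared. Finally, an infinite Tychonoff space has at most $k$ components if and only if $k$ comparisons suffice to force both completeness and transitivity. This holds for every $k$ and extends to infinite cardinals.

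\medskip
\noindent{\it Journal of Economic Literature} Classification Numbers: C00, D01

\smallskip
\noindent{\it Mathematics Subject} Classification Numbers: 91B08, 54F05, 54D05

\newpage
\tableofcontents
\newpage

\begin{quote}\small
Of all the axioms of utility theory, the completeness axiom is perhaps the most questionable. \hfill\citet{au62}
\end{quote}

\section{Introduction}

An observer who has seen an agent make a few comparisons would seem to know nothing about the ones she has not been asked to make. Continuity changes this. For a continuous relation on a connected choice set,
\begin{enumerate}
\item \citet{ei41} derived transitivity from completeness and anti-symmetry,
\item \citet{so65} replaced anti-symmetry in that result by semi-transitivity, and
\item \citet{sc71} derived completeness from transitivity and a single strict comparison.
\end{enumerate}
\citet{ku18}, henceforth KU, unify these theorems and carry them to disconnected spaces.\footnote{We cite their results by the numbering of the arXiv version of October 2018. All terms are defined in Section~\ref{sec:prelim}.} The forward direction of their Theorems 1 and 2 is summarized in their Proposition 1, which can be put as follows.

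\begin{quote}\it
Let a relation be continuous and semi-transitive, with transitive indifference. Suppose that it makes a strict comparison within each component and some comparison between any two components. Then it is complete. With at most two components, it is transitive as well.
\end{quote}

\noindent On a space with $k$ components this hypothesis, which they call $k$-non-triviality, asks for $k(k+1)/2$ comparisons. In the backward direction they show that $k$-non-triviality no longer guarantees completeness when there are more than $k$ components. Their equivalence thus identifies the spaces on which one particular pattern of comparisons is sufficient. It does not say which other patterns are sufficient, how incomplete the relation can be under those that are not, or when transitivity follows on three or more components. KU also ask, in a footnote, whether components can be replaced by quasi-components.

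Subsequent work has mostly retained some form of connectedness. \citet{gw20} restate Schmeidler's theorem for the topology generated by the sections of the relation, and extend it to pairs of relations. \citet{ku20} treat pairs of relations that are continuous along connected parameter spaces. On disconnected spaces the closest result is that of \citet{gr26}: a continuous preorder on a compact space, with connected indifference classes, has no jumps exactly when each of its maximal domains of comparability is a component or an indifference class.

This paper takes an arbitrary set of comparisons as given and asks exactly what it forces. It makes four contributions.
\begin{enumerate}
\item For transitive relations, Theorem~\ref{th:T} gives a necessary and sufficient condition for completeness, and more generally for any finite bound on the number of pairwise incomparable alternatives. Nothing is assumed about the space.
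\item For the full class of relations studied by KU, Theorem~\ref{th:S} gives conditions for the same bounds and for transitivity. They are sufficient on every space, and necessary when the components are open or the comparisons are finite in number. They contain the result displayed above, and extend it to quasi-components.
\item Theorem~\ref{th:count} lowers $k(k+1)/2$ to the optimal number $k$, obtains transitivity for every $k$, and extends the two-way relationship to every cardinal.
\item Proposition~\ref{pr:limit} shows that the restriction in the second item cannot be removed, even by choosing a different condition on which components are compared.
\end{enumerate}

Section~\ref{sec:prelim} fixes the vocabulary and Section~\ref{sec:theory} states the results. Section~\ref{sec:app} gives two applications, Section~\ref{sec:conc} concludes, and Section~\ref{sec:proofs} contains the proofs.

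\section{Notational and Conceptual Preliminaries}\label{sec:prelim}

Throughout, $X$ is a non-empty topological space. A set is {\it clopen} if it is closed and open. Two points lie in the same {\it quasi-component} if no clopen set contains exactly one of them. Every component lies in a quasi-component. The two notions agree when the components are open, as they are when $X$ is locally connected or has finitely many components. A {\it Tychonoff} space is a completely regular Hausdorff space.

A relation $R\subset X\times X$ is also written $\preceq$. Its {\it sections} are $R(x)=\{y\mid x\preceq y\}$ and $R^{-1}(x)=\{y\mid y\preceq x\}$. We write $I$ or $\sim$ for $R\cap R^{-1}$, $P$ or $\prec$ for $R\setminus R^{-1}$, and $N$ or $\parallel$ for {\it incomparability}, the complement of $R\cup R^{-1}$. A {\it strict pair} is a pair $x\prec y$. The relation is {\it complete} if $N=\emptyset$. It is {\it continuous} if the sections of $R$ are closed and those of $P$ are open. It is {\it semi-transitive} if each of $x\prec y\sim z$ and $x\sim y\prec z$ implies $x\prec z$. As in KU, reflexivity is not assumed.

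We work with two classes of relations on $X$:
\begin{align*}
\CT&=\{R\mid R\text{ is continuous and transitive}\},\\
\CS&=\{R\mid R\text{ is continuous and semi-transitive, and $I$ is transitive}\}.
\end{align*}
Clearly $\CT\subset\CS$. These are the classes in assertions (b) and (e) of KU's Theorem 1. They show that the classes in their assertions (c) and (d), which include the continuous anti-symmetric relations, also lie in $\CS$.

\begin{definition}
The {\it width} of $R$ is the supremum of the natural numbers $m$ for which there are points $x_1,\dots,x_m$, not necessarily distinct, with $x_i\parallel x_j$ whenever $i\ne j$.
\end{definition}

\noindent Width one is completeness, and finite width implies reflexivity.\footnote{By the theorem of \citet{di50}, a transitive relation has width at most $w$ exactly when $X$ is a union of $w$ sets on each of which it is complete. We do not use this fact.}

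\begin{definition}
A {\it comparison} is a statement $x\prec y$, $x\preceq y$ or $x\sim y$ about two points of $X$; one of the first kind is {\it strict}. A {\it record} $D$ is any set of comparisons. A relation {\it agrees} with $D$ if it satisfies all of them. The record is {\it consistent} in a class if some member of the class agrees with it. It {\it forces} a property in the class if every such member has the property.\footnote{Records are essentially the order pairs of revealed preference theory; see \citet{ce16}. To impose reflexivity, add $x\sim x$ to the record for every $x$.}
\end{definition}

\noindent Given $D$, let $W$ be the set of pairs $(x,y)$ such that $D$ contains one of $x\prec y$, $x\preceq y$, $x\sim y$ and $y\sim x$. Every relation that agrees with $D$ contains $W$. A comparison is {\it within} a set if both of its points belong to the set.

\begin{definition}
For $A\subset X$, let $H_A$ be the smallest symmetric and transitive relation on $A$ that contains $W\cap(A\times A)$ and whose sections are closed in $A$. The set $A$ is {\it flat} if $D$ has no strict comparison within $A$. It is {\it settled} if it is not flat or if $H_A=A\times A$.
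\end{definition}

\noindent The relation $H_A$ exists because its defining properties hold for $A\times A$ and are preserved by intersections. It consists of the indifferences that the record imposes on an agent who has no strict preference on $A$. If $D$ contains only strict comparisons, a non-empty set is settled exactly when one of them is within it.

\begin{definition}
Let $Q$ be any relation on $X$. A set $U$ is {\it $Q$-increasing} if $x\in U$ and $(x,y)\in Q$ imply $y\in U$; its complement is then {\it $Q$-decreasing}. A {\it $Q$-band} is a difference $U\setminus V$ of two clopen $Q$-increasing sets. The {\it breadth} $\br(Q)$ is the supremum of the natural numbers $m$ for which there are $m$ clopen $Q$-increasing sets, none contained in the union of the others.\footnote{The study of an ordered space through its clopen increasing sets goes back to \citet{pr70}, and breadth is the usual lattice-theoretic notion. We assume neither compactness nor her separation axiom.}
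\end{definition}

\noindent Finite unions and intersections of clopen increasing sets are clopen and increasing, so finite intersections of bands are bands. Breadth one means that the clopen increasing sets are nested. For the empty relation, $\br(\emptyset)\le k$ means that $X$ has at most $k$ components, which is KU's {\it $k$-connectedness}. Breadth is therefore an ordered version of their concept.

\section{The Theory}\label{sec:theory}

\subsection{A General Result on Transitive Relations}

Our first equivalence determines the largest width compatible with a record.

\begin{theorem}\label{th:T}
Let $X$ be any topological space, $D$ a record consistent in $\CT$, and $w\ge1$ an integer. The following are equivalent.
\begin{enumerate}[{\normalfont(a)}]
\item $D$ forces width at most $w$ in $\CT$.
\item $\br(W)\le w$, and $H_A$ has width at most $w$ for every non-empty flat $W$-band $A$.
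\end{enumerate}
\end{theorem}

The case $w=1$ is the exact form of the completeness theorem.

\begin{corollary}\label{co:T}
A record consistent in $\CT$ forces completeness in $\CT$ if and only if the clopen $W$-increasing sets are nested and every $W$-band is settled.
\end{corollary}

\noindent On a connected space the only non-empty band is $X$, and we recover Schmeidler's theorem. KU's hypothesis also implies both conditions: a comparison between any two components makes the clopen increasing sets nested, and a strict comparison within each component settles every band. Neither half of their hypothesis is necessary.

\begin{example}\label{ex:cycle}
Let $X$ be the union of $k\ge4$ disjoint closed intervals $[a_i,b_i]$, with $a_i<b_i$. Record $a_i\prec b_{i+1}$ for each $i$ modulo $k$. A continuous utility equal to $0$ at each $a_i$ and to $1$ at each $b_i$ agrees with this record. The only clopen $W$-increasing sets are $\emptyset$ and $X$, so the record forces completeness in $\CT$. Yet it has no comparison within any component, and none between the first and the third.
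\end{example}

The substance of Theorem~\ref{th:T} is the following statement about a single relation.

\begin{proposition}\label{pr:width}
A relation $R\in\CT$ has width at most $w$ if and only if $\br(R)\le w$ and $R$ has width at most $w$ on every non-empty $R$-band that contains no strict pair.
\end{proposition}

\noindent The difficulty is that clopen increasing sets need not detect a {\it given} incomparable pair. Let $X$ consist of two disjoint convergent sequences $x_n\to x$ and $y_n\to y$ together with their distinct limits, and let $R$ consist of the diagonal and the pairs $(x_n,y_n)$. Then $R\in\CT$ and $x\parallel y$, but every clopen increasing set containing $x$ contains $y$. The proof therefore replaces the incomparable points, one at a time, by points that can be separated.

\subsection{Semi-Transitive Relations: Completeness and Transitivity}

For $R\in\CS$, call a set {\it saturated} if it contains $I(x)$ whenever it contains $x$. Two points lie in the same {\it block} of $R$ if no saturated clopen set contains exactly one of them. Blocks are unions of quasi-components.

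\begin{proposition}\label{pr:blocks}
Let $R\in\CS$, on any topological space.
\begin{enumerate}[{\normalfont(a)}]
\item If $B$ and $B'$ are distinct blocks, then $B\times B'$ is contained in $P$, in $P^{-1}$ or in $N$.
\item $R$ is transitive on every block, and complete on every block that contains a strict pair.
\end{enumerate}
\end{proposition}

\noindent Part (b) is the argument of Schmeidler and KU, applied to blocks in place of components.\footnote{Complete anti-symmetric relations are studied by topologists as weak selections. For these, the behavior of components and quasi-components is well understood; see \citet{mi51} and \citet{gn01}.} Part (a) shows that two sets which lie in blocks, and are compared in both directions, lie in the same block. This suggests the next definition.

\begin{definition}
Given a record and disjoint sets $A,A'$, write $A\to A'$ if $W$ meets $A\times A'$, and call the sets {\it linked} if there is an arrow between them in either direction. A partition of $X$ into unions of quasi-components is {\it oriented} if no two of its members have arrows in both directions. The {\it cells} of the record are the members of the finest oriented partition.
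\end{definition}

\noindent The finest oriented partition exists. Indeed, $\{X\}$ is oriented, and so is the common refinement of all oriented partitions, since any two of its members lie in distinct members of some oriented partition. With finitely many components, the cells are found by starting from the components and repeatedly merging two sets that have arrows in both directions.

\begin{theorem}\label{th:S}
Let $D$ be a record consistent in $\CS$, and $w\ge1$ an integer. Consider the following statements.
\begin{enumerate}
\item[{\normalfont(a)}] $D$ forces width at most $w$ in $\CS$.
\item[{\normalfont(a$'$)}] Every cell is settled, and among any $w+1$ distinct cells two are linked.
\item[{\normalfont(b)}] $D$ forces transitivity in $\CS$.
\item[{\normalfont(b$'$)}] Among any three distinct cells, one has arrows to both of the others or arrows from both of the others.
\end{enumerate}
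On every topological space, {\normalfont(a$'$)} implies {\normalfont(a)} and {\normalfont(b$'$)} implies {\normalfont(b)}. Both are equivalences if $D$ is finite or if its cells are open, and in particular if the components of $X$ are open.
\end{theorem}

\noindent Under KU's hypothesis no cell is flat and any two cells are linked, so (a$'$) holds with $w=1$. This remains true when their hypothesis is imposed only on quasi-components, which answers their question for the completeness theorem. With at most two components (b$'$) is vacuous. Hence Theorem~\ref{th:S} contains the forward directions of their Theorems 1 to 3. It also shows that transitivity depends on the cells, of which there may be only one however many components there are.

\subsection{A Return to $k$-Connectedness}

We next ask how many comparisons are needed.

\begin{definition}
For a cardinal $\kappa$, the space $X$ is {\it $\kappa$-connected} if some set of at most $\kappa$ points meets every non-empty clopen set.
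\end{definition}

\noindent A space with at least $n$ components can be partitioned into $n$ non-empty clopen sets (KU, Lemma 3). So for finite $\kappa$ this says that $X$ has at most $\kappa$ components, as in KU.

\begin{theorem}\label{th:count}
Let $X$ be an infinite Tychonoff space and $\kappa$ a cardinal. The following are equivalent.
\begin{enumerate}[{\normalfont(a)}]
\item $X$ is $\kappa$-connected.
\item Some record of at most $\kappa$ comparisons is consistent, and forces completeness, in $\CT$.
\item Some record of at most $\kappa$ comparisons is consistent, and forces completeness, in $\CS$.
\item Some record of at most $\kappa$ comparisons agrees with a continuous utility function and forces both completeness and transitivity in $\CS$.
\end{enumerate}
\end{theorem}

\noindent Thus the number of components, when finite, is precisely the number of observations needed to certify that an agent is complete and transitive. The optimal records in (d) use indifferences. If only strict preference can be observed, the two classes require different numbers.

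\begin{proposition}\label{pr:strict}
Let $X$ be a Tychonoff space with exactly $k$ components, none of them a single point.
\begin{enumerate}[{\normalfont(a)}]
\item In $\CT$, the smallest consistent record of strict comparisons that forces completeness has size $k$.
\item In $\CS$, the smallest such record has size $1,2,4$ for $k=1,2,3$, and size $2k-3$ for $k\ge4$. It can be chosen to force transitivity too.
\item In the class of continuous anti-symmetric relations, every consistent record that forces completeness has size at least $k(k+1)/2$.
\end{enumerate}
\end{proposition}

\noindent By (c), KU's quadratic number of comparisons is optimal for anti-symmetric relations. The saving in the other two classes arises because indifference sets can cross components.

\subsection{The Limits of the Theory}

Theorem~\ref{th:T} holds on every space, and for a consistent record of strict comparisons its condition depends only on the quasi-components in which the compared points lie. One would like a theorem of the same kind for $\CS$. There is none.

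\begin{proposition}\label{pr:limit}\leavevmode
\begin{enumerate}[{\normalfont(a)}]
\item Let $X$ be a Tychonoff space. Statements {\normalfont(a)} and {\normalfont(a$'$)} of Theorem~\ref{th:S}, with $w=1$, are equivalent for all records consistent in $\CS$ if and only if the components of $X$ are open.
\item There are a compact set $X\subset\mathbb R$ and records $D_1,D_2$ of strict comparisons, each agreeing with a continuous utility function, with the following properties. For all components $C$ and $C'$, equal or not, the records have the same number of comparisons $x\prec y$ with $x\in C$ and $y\in C'$. In $\CS$, the record $D_2$ forces completeness and transitivity, and $D_1$ forces neither.
\end{enumerate}
\end{proposition}

Nor can any of the three transitivity requirements defining $\CS$ be dropped from Theorem~\ref{th:S}, even on an interval.

\begin{example}
On $[-1,1]$, let $x\sim y$ if $|x|=|y|$, and $x\prec y$ if $x<-|y|$. This relation is continuous, $I$ is transitive, and $x\prec y\sim z$ implies $x\prec z$. But $-1\prec0$ and $1\parallel0$. Its transpose satisfies the other half of semi-transitivity. Next, on $[0,4]$, take the relation represented by $\min\{x,1\}$ and delete the pairs in $(2,3)\times(3,4)$ and $(3,4)\times(2,3)$. The result is continuous and semi-transitive, and has a strict pair, but is incomplete.
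\end{example}

\section{Applications of the Theory}\label{sec:app}

\subsection{Economies with Indivisible Goods}

Let $X=\mathbb R_+\times\mathbb Z_+^\ell$, with one divisible good and $\ell$ indivisible goods, and let $R\in\CS$. KU discuss this setting in their Section 4.3, under strict monotonicity in the divisible good and the possibility of compensation between any two bundles of indivisibles. Their Proposition 1 then gives completeness, but its transitivity clause is limited to two components.

Theorem~\ref{th:S} gives both properties from less. Suppose that $R$ has one strict pair, anywhere in $X$. Suppose also that whenever $a,a'\in\mathbb Z_+^\ell$ differ by one unit of one good, there are $m,m'$ with $(m,a)\sim(m',a')$. The record of these comparisons has the single cell $X$, which is not flat. Hence $R$ is complete and transitive.

\subsection{Finite Data}

Let $X$ be a Hausdorff space with finitely many components, each infinite, and let $D$ be finite and consistent in $\CT$. Form the directed graph of arrows between components, and call two components equivalent if each can be reached from the other. The union of each equivalence class is a $W$-band, and every $W$-band is a union of such sets. If one of them, say $A$, is flat, then $H_A$ is finite, hence not reflexive, and $D$ is compatible with infinite width. Otherwise Theorem~\ref{th:T} says that the largest width compatible with $D$ is $\br(W)$. Here this is the largest number of components none of which can be reached from another. In either case the answer is read off a finite graph.

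\section{Concluding Remarks}\label{sec:conc}

For continuous transitive relations, the incompleteness that a record permits is now determined on all spaces. It has only two sources: clopen increasing sets that are not nested, and bands within which no strict comparison has been recorded. For the class $\CS$, completeness and transitivity are determined for finite records on all spaces, and for all records on spaces with open components.

For infinite records on other spaces, we give only sufficient conditions in $\CS$. Proposition~\ref{pr:limit} shows that an exact condition there must take account of the position of the compared points inside their components. We have also confined ourselves to a single relation. The same questions can be asked of the pairs of relations in \citet{gw20} and \citet{ku20}.

\section{Proofs of the Results}\label{sec:proofs}

We begin with two lemmas used throughout. If $R\in\CS$, indifferent points have the same sections of $P$, $I$ and $N$, so all these sections are saturated. Complements of saturated sets are saturated, and so are $R$-increasing sets. Both $\CS$ and $\CT$ are closed under transposition, and ``dually'' refers to this symmetry. Parts (i) and (ii) of the first lemma are due to \citet{sc71} for $\CT$ and to KU for $\CS$.

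\begin{lemma}\label{le:clopen}
For $R\in\CS$, the following sets are saturated and clopen.
\begin{enumerate}[{\normalfont(i)}]
\item $P(a)\cup P^{-1}(b)=R(a)\cup R^{-1}(b)$, if $a\prec b$.
\item $P(x)\cap P(y)=R(x)\cap R(y)$ and $P^{-1}(x)\cap P^{-1}(y)=R^{-1}(x)\cap R^{-1}(y)$, if $x\parallel y$.
\item $V\cap P(x)=V\cap R(x)$, $V\cap P^{-1}(x)=V\cap R^{-1}(x)$ and $V\cap N(x)$, if $V$ is saturated and clopen and $x\notin V$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $I(a)\subset P^{-1}(b)$ and $I(b)\subset P(a)$. In (ii), $I(x)\subset N(y)$ and $I(y)\subset N(x)$. In (iii), $V\cap I(x)=\emptyset$. These facts give the equalities, in each of which the left side is open and the right side closed. Finally, $V\cap N(x)$ is what remains of $V$ when the other two sets in (iii) are removed.
\end{proof}

All our converses use lexicographic sums. Let $\mathcal A$ be a partition of $X$ into open sets, $\lhd$ an asymmetric relation on $\mathcal A$, and $R_A$ a relation on $A$ for each $A\in\mathcal A$. Their {\it sum along $\lhd$} is
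\[
\bigcup_{A\in\mathcal A}R_A\ \cup\ \bigcup_{A\lhd A'}A\times A'.
\]
Empty sets are discarded whenever we specify a partition.

\begin{lemma}\label{le:sum}
If each $R_A$ is of class $\CS$ on $A$, the sum belongs to $\CS$. If $\lhd$ and all the $R_A$ are also transitive, it belongs to $\CT$. The sum agrees with a record if each $R_A$ agrees with the comparisons within $A$, and $A\to A'$ implies $A\lhd A'$.
\end{lemma}

\begin{proof}
Every union of members of $\mathcal A$ is clopen. A section of the sum at $x\in A$ is the corresponding section of $R_A$ together with such a union, and likewise for the asymmetric part. This gives continuity. Indifferent points lie in the same member, and the relation between points of distinct members is strict or absent and depends only on those members. This gives the transitivity assertions. Under the last hypothesis, a recorded indifference cannot join distinct members because $\lhd$ is asymmetric, and every other recorded comparison between distinct members holds strictly in the sum.
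\end{proof}

Restrictions of members of $\CS$ or $\CT$ to a subspace remain in the same class. If $A$ is flat, then $H_A$ is of class $\CT$ on $A$ and agrees with the comparisons within $A$. Whenever a consistent record is given, $R_0$ denotes a member of the relevant class that agrees with it. In every sum, $R_A$ is the restriction of $R_0$ unless we say otherwise.

\subsection*{Transitive relations}

In the next two lemmas and the proof of Proposition~\ref{pr:width}, $R\in\CT$ is fixed, and increasing sets and bands refer to $R$.

\begin{lemma}\label{le:sep}
Let $a\prec b$, $z\parallel a$ and $z\parallel b$. Then some clopen increasing set contains $b$ but not $z$, and some clopen increasing set contains $z$ but not $a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:clopen}(i), $G=P(a)\cup P^{-1}(b)$ is saturated and clopen, and $z\notin G$. By Lemma~\ref{le:clopen}(iii), $U=G\setminus R^{-1}(z)$ is clopen. It contains $b$ but not $z$, so the first assertion holds if $U$ is increasing.

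Otherwise there are $v\in U$ and $v'\notin U$ with $v\preceq v'$. Since $v\not\preceq z$, we have $v'\not\preceq z$, and so $v'\notin G$. It follows that $a\not\prec v$, and therefore $v\prec b$. Also $v'\parallel b$, because $G$ contains both $R^{-1}(b)$ and $R(b)$. By Lemma~\ref{le:clopen}(ii), the decreasing set
\[
L=R^{-1}(v')\cap R^{-1}(b)
\]
is clopen. It contains $v$ but not $b$. By Lemma~\ref{le:clopen}(iii), the increasing set $(X\setminus L)\cap R(v)$ is clopen. It contains $b$, and it does not contain $z$ because $v\not\preceq z$.

Dually, some clopen decreasing set contains $a$ but not $z$. Its complement proves the second assertion.
\end{proof}

\begin{lemma}\label{le:band}
Let $F\subset X$ be finite and non-empty, and suppose that $O=\bigcap_{y\in F}N(y)$ contains no strict pair. Then every $x\in O$ lies in a band that contains no strict pair.
\end{lemma}

\begin{proof}
If $x\prec b$, then $b\notin O$, so $b$ is comparable with some $y\in F$. We cannot have $b\preceq y$, because $x\parallel y$. Hence $y\prec b$. This shows that
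\[
P(x)=\bigcup_{y\in F}\bigl(P(x)\cap P(y)\bigr),
\]
which is clopen by Lemma~\ref{le:clopen}(ii). Dually $P^{-1}(x)$ is clopen. Thus $A_0=(X\setminus P^{-1}(x))\setminus P(x)$ is a band containing $x$.

Let $F'$ consist of those $y\in F$ for which some clopen increasing set $U$ contains exactly one of $x$ and $y$. For each $y\in F'$ there is a band $A_y$ with $x\in A_y\subset N(y)$. Indeed, suppose $x\in U$ and $y\notin U$. Then $U$ misses $R^{-1}(y)$, and $U\cap R(y)$ is increasing and, by Lemma~\ref{le:clopen}(iii), clopen. So $A_y=U\setminus(U\cap R(y))$ will do. The other case is dual.

Put $A=A_0\cap\bigcap_{y\in F'}A_y$, a band containing $x$, and suppose that $a\prec b$ in $A$. Neither point is strictly comparable with $x$. Neither is indifferent to $x$, for the other would then be strictly comparable with $x$. So $a\parallel x$ and $b\parallel x$.

Since $O$ contains no strict pair, $a$ or $b$ is comparable with some $y\in F$, and $y\notin F'$ by the definition of $A$. Now $y\preceq a$ implies $y\prec b$, and $b\preceq y$ implies $a\prec y$. In every case, therefore, $y\prec b$ or $a\prec y$. Thus $y$ belongs to a strict pair both of whose points are incomparable with $x$. Lemma~\ref{le:sep} gives $y\in F'$, a contradiction.
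\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{pr:width}]
Suppose that none of the increasing sets $U_1,\dots,U_m$ is contained in the union of the others. Then points $x_i\in U_i\setminus\bigcup_{j\ne i}U_j$ are pairwise incomparable. So $\br(R)$ is at most the width of $R$, as is the width of any restriction. This proves necessity.

For sufficiency, assume the condition on bands, and let $x_1,\dots,x_m$ be pairwise incomparable with $m=w+1$. We show that $\br(R)\ge m$.

First let $x$ lie in a band $A$ with no strict pair. On $A$ the relation is symmetric, transitive and of finite width, so it is an equivalence relation with finitely many classes. The classes are closed and $A$ is open, so the classes are open. As $A$ is saturated, the class of $x$ is $I(x)$. Hence
\begin{equation}\label{eq:good}
R(x)=I(x)\cup P(x)\text{ is a clopen increasing set containing }x.
\end{equation}

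We now construct sets $F_1,\dots,F_m$ such that, for $i\ne j$, every point of $F_i$ is incomparable with every point of $F_j$. Start with $F_i=\{x_i\}$. For $i=1,\dots,m$ in turn, let $O$ be the set of points incomparable with all points of the current sets $F_j$, $j\ne i$. Then $x_i\in O$. If $O$ contains a strict pair $a_i\prec b_i$, replace $F_i$ by $\{a_i,b_i\}$. If not, keep $F_i$ and put $b_i=x_i$; by Lemma~\ref{le:band}, this point satisfies \eqref{eq:good}. Either step preserves the required incomparabilities.

At the end, for each $i\ne j$ there is a clopen increasing set $U_{ij}$ containing $b_i$ but not $b_j$. It is given by Lemma~\ref{le:sep} if $F_i$ was replaced, and is $R(b_i)$ otherwise. The set $U_i=\bigcap_{j\ne i}U_{ij}$ contains $b_i$ and no other $b_j$. So no $U_i$ is contained in the union of the others, and $\br(R)\ge m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:T}]
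{\bf (b)$\Rightarrow$(a).} Let $R\in\CT$ agree with $D$. Since $W\subset R$, every $R$-increasing set is $W$-increasing. Hence $\br(R)\le\br(W)\le w$. Let $A$ be a non-empty $R$-band containing no strict pair. It is a flat $W$-band. The restriction of $R$ to $A$ is symmetric and transitive with closed sections, so it contains $H_A$ and has width at most $w$. Proposition~\ref{pr:width} gives (a).

\smallskip\noindent{\bf (a)$\Rightarrow$(b).} Let $U_1,\dots,U_m$ be clopen $W$-increasing sets, none contained in the union of the others. Partition $X$ according to the value of $\varphi(x)=\{i\mid x\in U_i\}$, and order the members by strict inclusion of these values. If $(x,y)\in W$, then $\varphi(x)\subset\varphi(y)$. By Lemma~\ref{le:sum}, the sum belongs to $\CT$ and agrees with $D$. The values $\{1\},\dots,\{m\}$ all occur, and points with these values are pairwise incomparable in the sum. So $m\le w$.

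Next let $A=U\setminus V$ be a non-empty flat $W$-band, with $U,V$ clopen and $W$-increasing. Order the sets $X\setminus U$, $A$, $U\cap V$ linearly as listed. All arrows respect this order. The sum with $R_A=H_A$ belongs to $\CT$ and agrees with $D$. So $H_A$ has width at most $w$.
\end{proof}

\subsection*{Semi-transitive relations}

\begin{proof}[\bf Proof of Proposition~\ref{pr:blocks}]
A saturated clopen set that meets a block contains it.

\smallskip\noindent{\bf (a)} Fix $x\in B$, and choose a saturated clopen $V\supset B'$ with $x\notin V$. The three sets of Lemma~\ref{le:clopen}(iii) partition $V$, so $B'$ lies in one of them. Thus the relation between $x\in B$ and $y\in B'$ is not indifference and does not depend on $y$. By symmetry it does not depend on $x$ either.

\smallskip\noindent{\bf (b)} On a block with no strict pair, $R$ coincides with $I$ and is transitive. Let the block $B$ contain a strict pair $a\prec b$. By Lemma~\ref{le:clopen}(i),
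\begin{equation}\label{eq:neg}
p,q,r\in B\text{ and }p\prec q\quad\Longrightarrow\quad p\prec r\text{ or }r\prec q.
\end{equation}
Suppose $x\parallel y$ in $B$. The sets of Lemma~\ref{le:clopen}(ii) do not contain $x$, so they miss $B$. By \eqref{eq:neg}, $a\prec x$ or $x\prec b$. In the first case \eqref{eq:neg} gives $a\prec y$, so $a\in P^{-1}(x)\cap P^{-1}(y)$. In the second it gives $y\prec b$, so $b\in P(x)\cap P(y)$. Both are contradictions, so $R$ is complete on $B$. Finally, if $x\preceq y\preceq z$ in $B$, then \eqref{eq:neg} excludes $z\prec x$, and so $x\preceq z$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:S}]
Let $R\in\CS$ agree with $D$. By Proposition~\ref{pr:blocks}(a), its blocks form an oriented partition. Hence every cell lies in a block.

\smallskip\noindent{\bf (a$'$)$\Rightarrow$(a).} We claim that if cells $A,A'$ are equal or linked, every point of $A$ is comparable with every point of $A'$. Proposition~\ref{pr:blocks} gives this if they lie in different blocks, or in a common block with a strict pair. Suppose they lie in a common block with no strict pair. Then they are flat and settled, so $A\times A=H_A\subset I$, and likewise for $A'$. If they are distinct, the comparison linking them holds with indifference, and transitivity of $I$ gives $A\times A'\subset I$. This proves the claim. Pairwise incomparable points therefore lie in distinct, pairwise unlinked cells, and there are at most $w$ of them.

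\smallskip\noindent{\bf (b$'$)$\Rightarrow$(b).} Suppose $x\preceq y\preceq z$ and $x\not\preceq z$. By Proposition~\ref{pr:blocks}(b), the three points do not share a block. If $y$ shared a block with just one of the others, Proposition~\ref{pr:blocks}(a) would give $x\prec z$. If only $x$ and $z$ shared a block, it would be compared with the block of $y$ in both directions, which is impossible. So the three blocks are distinct, and so are the cells $A_x,A_y,A_z$ of the three points. By Proposition~\ref{pr:blocks}(a), the only possible arrows among these are $A_x\to A_y$, $A_y\to A_z$ and $A_z\to A_x$. This contradicts (b$'$).

\smallskip\noindent{\bf The converses when the cells are open.} Assume (a). The sum over the cells along $\to$ belongs to $\CS$ and agrees with $D$. In it, points of distinct unlinked cells are incomparable. So there are no $w+1$ pairwise unlinked cells.

Let $A$ be a flat cell. The same sum with $R_A=H_A$ shows that $H_A$ has finite width. It is therefore an equivalence relation with finitely many classes, each closed in the clopen set $A$ and hence clopen in $X$. There are no arrows between these classes, so splitting $A$ into them leaves the partition oriented. As the partition into cells is the finest oriented one, there is only one class. So $A$ is settled, and (a$'$) holds.

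If (b$'$) fails for three cells, each of them has at most one incoming and one outgoing arrow among the three. These arrows can be completed to a directed triangle. The sum along the enlarged relation belongs to $\CS$, agrees with $D$ and has a strict cycle. So (b) fails.

\smallskip\noindent{\bf The converses when $D$ is finite.} If $X$ has finitely many components, the cells are open. Otherwise $X$ has clopen partitions of every finite size, so there are three disjoint non-empty clopen sets containing no point mentioned in $D$. Put the empty relation on each, arrange them in a directed triangle, and keep $R_0$ on the rest of $X$. The sum belongs to $\CS$, agrees with $D$, has infinite width and is not transitive. So (a) and (b) both fail, and the converses hold vacuously.
\end{proof}

\subsection*{The number of comparisons}

\begin{proof}[\bf Proof of Theorem~\ref{th:count}]
A continuous utility function defines a member of $\CT\subset\CS$. So (d) implies (b) and (c).

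\smallskip\noindent{\bf (a)$\Rightarrow$(d).} Let $T$ meet every non-empty clopen set, with $|T|\le\kappa$. Fix $t_0\in T$, and record $t\sim t_0$ for each $t\in T\setminus\{t_0\}$.

Suppose $T$ is not dense. Choose $b$ outside its closure, and a continuous function $u$ with $u=0$ on $T$ and $u(b)=1$. Add $t_0\prec b$ to the record, which then has $|T|$ comparisons and agrees with $u$. Let $R\in\CS$ agree with it. If $V$ is saturated and clopen, then $V$ or its complement misses $T$, and so is empty. Hence $X$ is a single block, and it contains a strict pair. By Proposition~\ref{pr:blocks}(b), $R$ is complete and transitive.

If $T$ is dense, it is infinite, and the record agrees with a constant function. For any $R\in\CS$ that agrees with it, the closed set $I(t_0)$ contains $T$. So $I(t_0)=X$ and $R=X\times X$.

\smallskip\noindent{\bf (b), (c)$\Rightarrow$(a).} Let $D$ be the given record. All sums below are along transitive relations, so they stay in the class concerned. If a non-empty clopen set $A$ contained no point mentioned in $D$, the sum over $\{A,X\setminus A\}$ along the empty relation, with $R_A=\emptyset$, would agree with $D$ and be incomplete. Hence $X$ is $2\kappa$-connected. This proves (a) for infinite $\kappa$.

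For finite $\kappa$, it shows that $X$ has a finite number $k$ of components. Suppose $k>\kappa$. Consider the multigraph on the components with one edge for each comparison in $D$. It is connected, for otherwise $X$ splits into two unlinked non-empty clopen sets, and their sum along the empty relation is incomplete. Having at most $k-1$ edges, it is a tree.

Delete the edges that come from strict comparisons. The remaining subtrees give a partition of $X$ into flat open sets. The arrows among these sets form an oriented tree, so they extend to a strict linear order. One of the sets, say $A$, is infinite. The symmetric transitive relation generated by the finite set $W\cap(A\times A)$ is finite, so it has closed sections and equals $H_A$. The sum with $R_A=H_A$ then agrees with $D$ and is incomplete, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{pr:strict}]
The components $C_1,\dots,C_k$ are open and infinite. Choose distinct $a_i,b_i\in C_i$, and a continuous $u$ with $u(a_i)=0$ and $u(b_i)=1$ for all $i$. Every record made of comparisons $a_i\prec b_j$ agrees with $u$.

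\smallskip\noindent{\bf (a)} The lower bound follows from Theorem~\ref{th:count}. As in Example~\ref{ex:cycle}, the record $a_i\prec b_{i+1}$, with $i$ taken modulo $k$, attains it by Corollary~\ref{co:T}.

\smallskip\noindent{\bf (b)} Let a consistent record of strict comparisons force completeness in $\CS$, and let its $r$ cells consist of $j_1,\dots,j_r$ components. The $i$th cell is formed by $j_i-1$ mergers. Each merger uses two comparisons between the sets being merged, and these cannot be used by a later merger. By Theorem~\ref{th:S}, there is also a comparison within each cell and one between any two cells. The size of the record is therefore at least
\[
\sum_{i=1}^r\max\{1,\,2(j_i-1)\}+\binom r2\ \ge\ 2k+\frac{r(r-5)}2\ \ge\ 2k-3.
\]
For $k=1,2,3$, the least values of the left side are $1,2,4$.

For $k=1$, the record $a_1\prec b_1$ attains the bound. A group of $j\ge2$ consecutive components is merged into one non-flat set by the $2(j-1)$ comparisons $a_i\prec b_{i+1}$ and $a_{i+1}\prec b_i$ between neighbors. For $k=2,3$, use one group. For $k\ge4$, use the groups $\{C_1,C_2\}$ and $\{C_3,\dots,C_k\}$ and add $a_1\prec b_3$, for a total of $2k-3$. In each case there is one cell, or two linked cells, and no cell is flat. Theorem~\ref{th:S} gives completeness and transitivity.

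\smallskip\noindent{\bf (c)} For an anti-symmetric $R_0$ every set is saturated, so its blocks are the components. By Proposition~\ref{pr:blocks}(a), these form an oriented partition. The sum over the components along $\to$ is continuous and anti-symmetric, and agrees with the record. It is incomplete unless all $\binom k2$ pairs of components are linked. If some component has no comparison within it, we may put the empty relation on it and again obtain an incomplete sum. So at least $\binom k2+k$ comparisons are needed.
\end{proof}

\subsection*{The limits of the theory}

\begin{proof}[\bf Proof of Proposition~\ref{pr:limit}]
{\bf (a)} One direction is part of Theorem~\ref{th:S}. For the other, suppose that some component is not open. A clopen quasi-component is connected, so some quasi-component $K$ is not open. Let $Y=X\setminus K$, and choose $q\in K\cap\overline Y$. Record $y\sim y'$ for all $y,y'\in Y$. If $Y$ is not dense, also record $q\prec b$ for some $b\notin\overline Y$. The record agrees with a continuous function that vanishes on $Y$ and, if $b$ was chosen, equals $1$ at $b$. The set $K$ is a cell, is not the only one, and is linked to no other. So (a$'$) fails for $w=1$.

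Now let $R\in\CS$ agree with the record. By continuity, $\overline Y$ lies in one indifference class. If $Y$ is dense, $R$ is therefore complete. If not, $Y$ and $K$ both lie in the block of $q$. Then $X$ is a single block with a strict pair, and $R$ is complete by Proposition~\ref{pr:blocks}(b). So the record forces completeness.

\smallskip\noindent{\bf (b)} Let $C_0=[-1,0]$, and for $n\ge1$ let $C_n=[l_n,r_n]$ with $l_n=1/(2n+1)$ and $r_n=1/(2n)$. These are the components of the compact set $X=\bigcup_{n\ge0}C_n$. Both records contain
\[
l_n\prec r_{n+1}\quad\text{and}\quad l_{n+2}\prec r_n\qquad(n\ge1).
\]
In addition,
\[
D_1\text{ contains }-1\prec-\tfrac12\text{ and }-\tfrac12\prec0,\qquad
D_2\text{ contains }-1\prec0\text{ and }0\prec-\tfrac12 .
\]
The numbers of comparisons between and within components clearly coincide. Let $u$ be affine on each $C_n$, $n\ge1$, with $u(l_n)=-1/n$ and $u(r_n)=1/n$. On $C_0$ let it be piecewise affine, with $u(-1)=-2$, $u(0)=0$, and $u(-\frac12)$ equal to $-1$ for $D_1$ and to $1$ for $D_2$. In each case $u$ is continuous and agrees with the record.

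Define $R$ to be the usual order on $C_0$ and equality on each $C_n$, $n\ge1$. Between components, for every $n\ge1$, put $C_0$ strictly below $C_n$, put $C_n$ strictly below $C_{n+1}$, and put $C_m$ strictly below $C_n$ for all $m\ge n+2$. The sections at a point of $C_0$ are those of the usual order of $\mathbb R$ restricted to $X$. At any other point $x$, the set $P(x)$ is a finite union of sets $C_j$ with $j\ge1$, the set $P^{-1}(x)$ is the complement of such a union, and $I(x)=\{x\}$. So $R$ is continuous. Being anti-symmetric, it belongs to $\CS$, and it agrees with $D_1$. But $l_1\parallel r_1$, and $l_1\prec l_2\prec l_3\prec l_1$. So $D_1$ forces neither property.

Finally let $R\in\CS$ agree with $D_2$, and let $B$ be the block containing $C_0$. The open set $P(-1)\cap P^{-1}(-\frac12)$ contains $0$, and hence contains $C_n$ for all large $n$. Each such $C_n$ is compared with $C_0$ in both directions, so $C_n\subset B$ by Proposition~\ref{pr:blocks}(a). If $n\ge1$ and $C_{n+1},C_{n+2}\subset B$, then the comparisons $l_n\prec r_{n+1}$ and $l_{n+2}\prec r_n$ give $C_n\subset B$ for the same reason. By downward induction, $B=X$. This block contains a strict pair, so $R$ is complete and transitive by Proposition~\ref{pr:blocks}(b).
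\end{proof}

\end{document}
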